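\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathrm{w}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spece}{spec_{ess}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The essential spectrum of the critical indefinite Laplacian]{The essential spectrum of the critical indefinite Laplacian with an arbitrary smooth interface}
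\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the self-adjoint operator $L=-\mathrm{div}\,h\,\mathrm{grad}$ in a bounded domain of $\RR^n$, where $h=1$ on one side of a smooth closed hypersurface and $h=-1$ on the other. Pankrashkin recently showed that cylindrical pieces of the interface create half-lines of essential spectrum. We determine the essential spectrum for every smooth interface in every dimension, in terms of a Hamiltonian flow built from the second fundamental form. For $n\ge3$ it is either empty or unbounded. For $n=3$ it is empty exactly when the Gauss curvature is positive everywhere, and one point of negative curvature makes it the whole real axis unless all asymptotic lines are closed. It can also be an arithmetic progression. The proof is a wave packet analysis of a non-elliptic first-order operator on the interface.
\end{abstract}

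\maketitle

\section{Introduction}

\subsection{Motivation}

This paper completes the description of the essential spectrum of indefinite Laplacians with smooth closed interfaces that was begun in \cite{cpp,pank}.

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded smooth domain, and let $\Omega_-$ be a non-empty smooth open set with $\overline{\Omega_-}\subset\Omega$. Smooth always means $C^\infty$. Put
\[
\Sigma:=\partial\Omega_-,\qquad \Omega_+:=\Omega\setminus\overline{\Omega_-}.
\]
The expression $-\nabla\cdot h\nabla$, with $h=1$ in $\Omega_-$ and $h=-1$ in $\Omega_+$, describes a dielectric in contact with a negative-index material at the critical contrast. Its minimal realization in $L^2(\Omega)$ acts as $(u_-,u_+)\mapsto(-\Delta u_-,\Delta u_+)$ on the pairs $u_\pm\in H^2(\Omega_\pm)$ with
\[
u_+=0\text{ on }\partial\Omega,\qquad u_-=u_+\ \text{ and }\ \partial_-u_-=\partial_+u_+\text{ on }\Sigma,
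\]
where $\partial_\pm$ is the outer normal derivative for $\Omega_\pm$. This operator is essentially self-adjoint \cite[Thm.~1]{cpp}, and we denote its closure by $L$.

For non-critical contrasts the corresponding operator has compact resolvent \cite{bbdr,cpp,cdv}. At the critical contrast, Behrndt and Krej\v{c}i\v{r}\'ik \cite{bk} found an eigenvalue of infinite multiplicity in a model on a rectangle. Cacciapuoti, Pankrashkin and Posilicano \cite[Thms.~2, 3]{cpp} proved that $\spece L=\{0\}$ for $n=2$. For $n\ge3$ they showed that $\spece L=\emptyset$ if the second fundamental form of $\Sigma$ is definite everywhere, and that $0\in\spece L$ if $\Sigma$ has a flat piece. The closest work to ours is that of Pankrashkin \cite{pank}. For $n=3$ he proved that a band of a circular cylinder contained in $\Sigma$ puts $(-\infty,0]$ or $[0,\infty)$ into $\spece L$, according to its orientation, so that two such bands can give $\spece L=\RR$. Curvature-dependent essential spectrum also occurs for Dirac operators with critical transmission conditions \cite{bbhp}.

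For $n\ge3$ these results leave out most interfaces, for instance a torus, a dumbbell, or a convex surface whose curvature vanishes only along a curve. We compute $\spece L$ with no assumption on $\Sigma$ beyond smoothness.

\subsection{Main results}

Let $S$ be the differential of the unit normal pointing out of $\Omega_-$, so that $S>0$ if $\Omega_-$ is a ball. Its eigenvalues $\kappa_j$ are the principal curvatures, and $H:=\tr S$. We identify vectors with covectors and define on $T^*\Sigma\setminus0$
\begin{equation}\label{eq-a}
a(x,\xi):=\frac{\langle S_x\xi,\xi\rangle}{|\xi|}-H(x)|\xi|.
\end{equation}
Let $X_a$ be the Hamiltonian vector field of $a$ and $\phi_t$ its flow. Since $a$ is homogeneous of degree one, the flow is complete and commutes with the dilations of the fibres. Put
\[
Z:=\{a=0\},\qquad Z_0:=\{\dd a=0\}\subset Z,\qquad Z_1:=Z\setminus Z_0 .
\]
For $\rho\in Z_1$ let $\tau(\rho)\in(0,\infty]$ be the minimal period of $t\mapsto\phi_t\rho$. We attach a set $\cE(\rho)\subset\RR$ to each $\rho\in Z$.

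\smallskip
\emph{Non-periodic points.} If $\rho\in Z_1$ and $\tau(\rho)=\infty$, then $\cE(\rho):=\RR$.

\smallskip
\emph{Periodic points.} Call $\rho\in Z_1$ \emph{regular} if $\tau(\rho)<\infty$ and $\tau$ is continuous at $\rho$. Then $\dd\phi_{\tau(\rho)}(\rho)$ is the identity on some Lagrangian subspace $\fl$. Let $\mu(\rho)$ be the Maslov index of the loop $\dd\phi_t(\fl)$, $0\le t\le\tau(\rho)$, relative to the vertical subspaces. It is even and independent of $\fl$ (these facts are proved in Lemma~\ref{lem-per}). We put
\[
\cE(\rho):=\frac{2\pi}{\tau(\rho)}\Big(\ZZ+\frac{\mu(\rho)}{4}\Big).
\]
For the periodic points of $Z_1$ that are not regular we put $\cE(\rho):=\emptyset$.

\smallskip
\emph{Fixed points.} For $\rho\in Z_0$ let $Q_\rho(w):=\frac12a''(\rho)(w,w)$, and let $Q_\rho^\W$ be the Weyl quantization of this quadratic form in any linear symplectic coordinates. Choose vector fields $V_1,\dots,V_r$ near $\rho$ whose values at $\rho$ form a basis of a complement $V$ of $\ker a''(\rho)$. The equations $V_1a=\dots=V_ra=0$ define near $\rho$ a submanifold $\Gamma$ with $T_\rho\Gamma=\ker a''(\rho)$. Let $C_\rho$ be the smallest of the four cones $\{0\}$, $[0,\infty)$, $(-\infty,0]$, $\RR$ that contains the values of $a$ on some neighbourhood of $\rho$ in $\Gamma$. We put
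\[
\cE(\rho):=\spec Q_\rho^\W+C_\rho .
\]
Any choice of the fields $V_j$ is allowed in what follows.

\begin{theorem}\label{thm1}
For every $n\ge2$ and every smooth interface $\Sigma$,
\[
\spece L=\overline{\bigcup\nolimits_{\rho\in Z}\cE(\rho)}.
\]
In particular, $\spece L=\RR$ as soon as $Z$ contains one non-periodic orbit.
\end{theorem}

For $n=2$ one has $a\equiv0$, and we recover $\spece L=\{0\}$. In higher dimensions such a bounded essential spectrum cannot occur.

\begin{corollary}\label{cor1}
Let $n\ge3$. The operator $L$ has compact resolvent if and only if at each point of $\Sigma$ the numbers $H-\kappa_j$ are all positive or all negative. In all other cases $\spece L$ is unbounded. If all $H-\kappa_j$ are non-negative on $\Sigma$, for instance if $\Omega_-$ is convex, then $\spece L\subset(-\infty,0]$.
\end{corollary}

\begin{proof}
The first condition means $Z=\emptyset$, and then $\spece L=\emptyset$. If $Z_1\neq\emptyset$, then $Z_1$ contains a non-periodic or a regular point by Lemma~\ref{lem-per}(a), and $\spece L$ is unbounded. Suppose that $Z=Z_0\ne\emptyset$. Each component of $\Sigma$ has a point where $S$ is definite, and the part of $T^*\Sigma\setminus0$ over it is connected. Hence $Z$ has a boundary point $\rho$. Either $Q_\rho\ne0$ and $Q_\rho^\W$ is unbounded, or $\Gamma$ is a full neighbourhood of $\rho$ and $C_\rho\ne\{0\}$. Finally, if $a\le0$, then $Z=Z_0$, each $C_\rho$ lies in $(-\infty,0]$, and each $-Q_\rho^\W$ is a sum of squares of symmetric operators.
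\end{proof}

For $n=3$ the answer can be given in terms of classical surface geometry. Let $K:=\det S$ be the Gauss curvature and $\cN:=\{K<0\}$. At a point with $K=0$ and $H\neq0$, let $e$ be a unit vector spanning $\ker S$. Such a point is a \emph{fold point} (of the Gauss map) if $\dd K(e)\ne0$. Suppose that $\partial\cN$ consists of fold points. An asymptotic curve in $\cN$ that reaches $\partial\cN$ is then continued, through a cusp, by the asymptotic curve of the other family ending at the same point. We call the maximal curves obtained in this way \emph{asymptotic lines}.

\begin{theorem}\label{thm2}
Let $n=3$. If $\partial\cN$ contains a point that is not a fold point, or if some asymptotic line is not closed, then $\spece L=\RR$. Otherwise $\spece L$ is the closure of the union of the following sets.
\begin{enumerate}
\item[(i)] For each asymptotic line $\gamma\subset\overline\cN$, the progression
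\[
\frac{2\pi}{\tau_\gamma}\Big(\ZZ+\frac{\mu_\gamma}4\Big),\qquad
\tau_\gamma:=\oint_\gamma\frac{\dd s}{2\sqrt{-K}},\qquad
\mu_\gamma:=\sum_{x\text{ cusp of }\gamma}\sgn H(x).
\]
\item[(ii)] For each $x\notin\overline\cN$ with $K(x)=0$ and $H(x)\ne0$, with $\beta:=\sqrt{K''_x(e,e)/2}$, the set
\[
\begin{cases}
-\sgn H(x)\cdot\{\beta,3\beta,5\beta,\dots\}&\text{if $\beta>0$ and $\{K=0\}$ is a smooth curve near $x$},\\
-\sgn H(x)\cdot[\beta,\infty)&\text{otherwise}.
\end{cases}
\]
\item[(iii)] For each $x\notin\overline\cN$ with $S_x=0$, the point $0$, together with $(-\infty,0]$ if $x\in\overline{\{H>0\}}$, and with $[0,\infty)$ if $x\in\overline{\{H<0\}}$.
\end{enumerate}
\end{theorem}

Part (a) of the next statement contains the spectral inclusions of \cite{pank}, with the cylindrical band replaced by any developable piece, and shows that they are sharp.

\begin{corollary}\label{cor2}
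Let $n=3$.
\begin{enumerate}
\item[(a)] If $K=0$ and $H>0$ on a non-empty open subset of $\Sigma$, then $(-\infty,0]\subset\spece L$, with equality if $\Omega_-$ is convex. If $K=0$ and $H<0$ on such a subset, then $[0,\infty)\subset\spece L$.
\item[(b)] If some component of $\cN$ is not an annulus, then $\spece L=\RR$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use case (ii) with $\beta=0$ and Corollary~\ref{cor1}. For (b), we may assume that $\partial\cN$ consists of fold points. The asymptotic directions then define a line field without singularities on the double of each component of $\overline\cN$, see Subsection~\ref{sec-asym}. So each component has Euler characteristic zero. Being orientable with non-empty boundary, it is an annulus.
\end{proof}

We give three examples. In each of them $\Omega_-$ is the solid bounded by $\Sigma$, and $\Omega$ is arbitrary.

For a round \emph{torus of revolution}, $e$ is tangent to the circles forming $\partial\cN$. These contain no fold points, so $\spece L=\RR$.

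For the \emph{convex surface} $x^2+y^2+z^4=1$, the curvature is positive off the equator and $K=6z^2+\cO(z^6)$ near it. Therefore
\[
\spece L=\{-\sqrt6,\,-3\sqrt6,\,-5\sqrt6,\dots\}.
\]

Finally, consider the \emph{dumbbell} $x^2+y^2=r(z)^2$, where $r(z)^2=(1-z^2)(z^2+s)$ and $0<s<1$. Here
\[
r^3r''=2z^6-3(1-s)z^4-6sz^2+s(1-s).
\]
As a function of $z^2\in[0,1)$ this has negative derivative and exactly one zero, which we call $z_s^2$. Hence $\cN=\{|z|<z_s\}$, its boundary consists of fold points with $H>0$, and $K>0$ off $\overline\cN$. The asymptotic curves satisfy $r\,\dd\theta^2=r''\dd z^2$, so between two cusps they turn about the axis by the angle
\[
\vartheta(s):=\int_{-z_s}^{z_s}\sqrt{r''/r}\;\dd z .
\]
If $\vartheta(s)/\pi$ is irrational, then $\spece L=\RR$. If $\vartheta(s)/\pi=p/q$ in lowest terms, then all asymptotic lines close after $2q$ cusps, and
\[
\spece L=\frac{2\pi}{\tau}\Big(\ZZ+\frac q2\Big),\qquad
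\tau=q\int_{-z_s}^{z_s}(1+r'^2)\sqrt{\frac{r(1+r'^2+rr'')}{r''}}\;\dd z .
\]
Both cases occur, since $\vartheta$ is continuous, positive and tends to $0$ as $s\to1$. Thus negative curvature alone does not imply $\spece L=\RR$, and for odd $q$ one even has $0\notin\spece L$.

Theorem~\ref{thm1} is proved in Section~\ref{sec2} and Theorem~\ref{thm2} in Section~\ref{sec3}. The reduction to a first-order operator $A$ on $\Sigma$ comes from \cite{cpp}, where the curvature-dependent principal symbol also appears. We add that the subprincipal symbol vanishes and that $\spece L=\spece A$. Several ideas in the analysis of $A$ are classical. The spectral dichotomy between periodic and non-periodic flows goes back, for elliptic operators, to \cite{dg,helton}. Quadratic models at double characteristics go back to \cite{melin}, and descriptions of essential spectra through limit operators appear in \cite{hm}. The quasimodes of Subsection~\ref{sec-quasi} adapt a computation of Paul and Uribe \cite{pu}. The main work lies in the inclusion ``$\subset$'', which needs an estimate that stays uniform as periodic orbits approach arbitrarily degenerate fixed points.

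\section{Proof of Theorem~\protect\ref{thm1}}\label{sec2}

Put $d:=n-1$. Scalar products are antilinear in the first argument. Functions on $\Sigma$ are identified with half-densities by means of the surface measure, and $\Psi^k$ denotes the classical pseudodifferential operators of order $k$ on $\Sigma$.

\subsection{Reduction to the interface}

\begin{proposition}\label{prop-red}
There is an operator $A\in\Psi^1$, essentially self-adjoint on $C^\infty(\Sigma)$, whose Weyl symbol in every chart is $a$ modulo a symbol of order $-1$, and whose closure (also denoted by $A$) satisfies $\spece A=\spece L$.
\end{proposition}

\begin{proof}
Let $L_D$ act as $(-\Delta,\Delta)$ with Dirichlet conditions on $\partial\Omega_\pm$. It has compact resolvent. For $z=0$ or $z\notin\RR$ and $\varphi\in H^{-1/2}(\Sigma)$, let $\Pi_z\varphi=(u_-,u_+)\in L^2(\Omega)$ solve
\[
-\Delta u_-=zu_-,\qquad \Delta u_+=zu_+,\qquad u_\pm|_\Sigma=\varphi,\qquad u_+|_{\partial\Omega}=0,
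\]
and put $D_z^\pm\varphi:=\partial_\pm u_\pm$. With $\Lambda:=(1-\Delta_\Sigma)^{1/2}$ define
\[
G_z:=\Pi_z\Lambda^{1/2},\qquad A_z:=\Lambda^{1/2}(D_z^--D_z^+)\Lambda^{1/2},\qquad A:=A_0 .
\]
We use the following results of \cite[Secs.~2--4]{cpp}, transferred from $H^{1/2}(\Sigma)$ to $L^2(\Sigma)$ by the unitary map $\Lambda^{1/2}$. The maps $G_z:L^2(\Sigma)\to L^2(\Omega)$ are bounded, $A\in\Psi^1$ is essentially self-adjoint, and
\begin{equation}\label{eq-G}
G_z-G_0=z(L_D-z)^{-1}G_0,\qquad A_z=A-zG_0^*G_z .
\end{equation}
For $z\notin\RR$ the operator $A_z$ with domain $\dom A$ has a bounded inverse, and
\begin{equation}\label{eq-krein}
(L-z)^{-1}=(L_D-z)^{-1}+G_zA_z^{-1}G_{\bar z}^* .
\end{equation}

Let $t$ be the signed distance to $\Sigma$, positive in $\Omega_+$. Near $\Sigma$ we have $\Delta=\partial_t^2+H_t\partial_t+\Delta_t$. Here $\Delta_t$ is the Laplacian of the parallel hypersurface, whose cometric is $|\xi|_t=|(1+tS)^{-1}\xi|$, and $H_t=j_t'/j_t$ with $j_t:=\det(1+tS)$. We recall the factorization of \cite{lu}, see \cite[Sec.~8]{dksu} for the version with a potential. For a constant $c$ there are smooth families $B_\pm(t)\in\Psi^1$ with principal symbols $\mp|\xi|_t$ such that, modulo smoothing operators,
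\begin{equation}\label{eq-ric}
B_\pm'+B_\pm^2+H_tB_\pm+\Delta_t+c=0,
\end{equation}
and $\mp B_\pm(0)$ is the Dirichlet-to-Neumann map of $\Delta+c$ in $\Omega_\pm$.

By \eqref{eq-ric}, the constant $c$ changes $B_\pm$ by an operator of order $-1$ with principal symbol $\pm c/(2|\xi|_t)$. Taking $c=z$ in $\Omega_-$ and $c=-z$ in $\Omega_+$ gives $A_z-(A-z)\in\Psi^{-1}$. Fix $z\notin\RR$. By \eqref{eq-G}, the operators $G_z-G_0$ and $G_0^*G_0-1$ are compact. By \eqref{eq-krein}, so is
\[
(L-z)^{-1}-G_0(A-z)^{-1}G_0^* .
\]
The products $XY$ and $YX$ of two bounded operators have the same non-zero Fredholm essential spectrum. Hence the same holds for $(L-z)^{-1}$ and $(A-z)^{-1}$, which gives $\spece L=\spece A$.

It remains to compute the symbol. Let $c=0$ and write $B_\pm=Y\mp R$. Then $Y\in\Psi^0$ and $D_0^--D_0^+=2Y(0)$ modulo smoothing operators. The sum of the two equations \eqref{eq-ric} gives $R^2+\Delta_t\in\Psi^0$, so $R-\Lambda_t\in\Psi^{-1}$ for $\Lambda_t:=(1-\Delta_t)^{1/2}$. Their difference gives $RY+YR=-R'-H_tR$. Since $[\Lambda^{1/2},[\Lambda^{1/2},Y]]\in\Psi^{-1}$, we obtain at $t=0$, modulo $\Psi^{-1}$,
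\[
A=2\Lambda^{1/2}Y\Lambda^{1/2}=\Lambda Y+Y\Lambda=-\Lambda_t'-H\Lambda
=-\big(j_t^{1/2}\Lambda_tj_t^{-1/2}\big)'-\tfrac12(H\Lambda+\Lambda H).
\]
The operator $j_t^{1/2}\Lambda_tj_t^{-1/2}$ is $\Lambda_t$ acting on half-densities, so its Weyl symbol is $|\xi|_t$ modulo order $-1$. The Weyl symbol of $A$ is therefore $-\partial_t|\xi|_t\big|_{t=0}-H|\xi|=a$ modulo order $-1$.
\end{proof}

In the rest of this section we use only the homogeneity of $a$, the properties of $A$ just stated, and the fact that $\Sigma$ is closed and oriented.

\subsection{Wave packets}

Fix a finite atlas of positively oriented charts, with cutoffs $\chi_j$ supported in the charts, such that the interiors $U_j$ of the sets $\{\chi_j=1\}$ cover $\Sigma$. For $\omega=(x,\xi)\in T^*U_j\setminus0$, $\lambda\ge1$ and $f$ in the Schwartz space $\cS=\cS(\RR^d)$, define in the $j$th chart
\[
(J_\omega f)(x'):=\chi_j(x')\,\lambda^{d/4}e^{\rmi\lambda\xi\cdot(x'-x)}f\big(\lambda^{1/2}(x'-x)\big).
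\]
We call $\omega$ the centre and $f$ the profile. The estimates below are uniform for centres in compact subsets of $T^*U_j\setminus0$ and profiles in bounded subsets of $\cS$. We write $\cO_\cS(\delta)$ for $\delta$ times an element of a bounded subset of $\cS$. The sign $\equiv$ means that, for each $N$, equality holds up to $\cO(\lambda^{-N})$ in $L^2(\Sigma)$, where the $\cO_\cS$ terms may depend on $N$.

We recall the standard calculus of such packets, cf.\ \cite{cr,pu}. For all $N$ and all $\varphi\in C^\infty(\Sigma)$,
\begin{equation}\label{eq-orth}
\begin{gathered}
\langle J_\omega f,J_\omega g\rangle=\langle f,g\rangle+\cO(\lambda^{-N}),\qquad
\langle\varphi,J_\omega f\rangle=\cO(\lambda^{-N}),\\
|\langle J_\omega f,J_{\omega'}g\rangle|\le C_N\big(1+\lambda^{1/2}\dist(\omega,\omega')\big)^{-N}.
\end{gathered}
\end{equation}
For $w=(y_0,\eta_0)$ one has the exact identity
\begin{equation}\label{eq-shift}
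J_{\omega+\lambda^{-1/2}w}f=J_\omega\big(e^{\rmi\theta}e^{\rmi\eta_0\cdot y}f(y-y_0)\big)\quad\text{for some }\theta\in\RR .
\end{equation}
If $\widetilde J$ refers to another chart, Taylor expansion of the transition map gives
\begin{equation}\label{eq-chart}
J_\omega f\equiv\widetilde J_\omega\big(Ff+\cO_\cS(\lambda^{-1/2})\big),\qquad
(Ff)(y)=(\det B)^{1/2}e^{\rmi p(y)}f(By).
\end{equation}
Here $B$ is the Jacobian matrix, $\det B>0$, and $p$ is a real quadratic form. The operator $F$ is metaplectic and covers the differential of the induced change of coordinates on $T^*\Sigma$. Taylor expansion of the Weyl symbol of $A$ at $(x,\lambda\xi)$ gives
\begin{equation}\label{eq-AJ}
\begin{gathered}
AJ_\omega f\equiv J_\omega\big(P_{\omega,\lambda}^\W f+\cO_\cS(\lambda^{-1/2})\big),\\
P_{\omega,\lambda}(w):=\lambda a(\omega)+\lambda^{1/2}a'(\omega)w+\tfrac12a''(\omega)(w,w).
\end{gathered}
\end{equation}
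Finally, for $t$ in a bounded interval,
\begin{equation}\label{eq-prop}
e^{-\rmi tA}J_\omega f\equiv J_{\phi_t\omega}\big(M_tf+\cO_\cS(\lambda^{-1/2})\big),
\end{equation}
where $M_t$ is a metaplectic operator covering $\dd\phi_t(\omega)$.

We include the derivation of \eqref{eq-prop}, since we need the form of $M_t$. Suppose first that $\omega(t):=\phi_t\omega$ stays in one chart. Hamilton's equations and Euler's identity $\xi\cdot\partial_\xi a=a$ give
\[
\rmi\partial_tJ_{\omega(t)}g=J_{\omega(t)}\big(\lambda a(\omega(t))+\lambda^{1/2}a'(\omega(t))^\W\big)g .
\]
Let $M_t$ be the propagator of the quadratic Hamiltonian $\frac12a''(\omega(t))^\W$. By \eqref{eq-AJ},
\[
(\rmi\partial_t-A)J_{\omega(t)}M_tf\equiv J_{\omega(t)}\cO_\cS(\lambda^{-1/2}).
\]
Duhamel's formula, iterated $2N$ times, yields \eqref{eq-prop} up to $\cO(\lambda^{-N})$. In general one changes charts a bounded number of times using \eqref{eq-chart}. Thus $M_t$ is a product of quadratic propagators and operators of the form $F$.

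\subsection{Periodic points}

\begin{lemma}\label{lem-per}
\begin{enumerate}
\item[(a)] One has $\inf_{Z_1}\tau>0$. If $\tau$ is finite on $Z_1$, then the regular points are dense in $Z_1$.
\item[(b)] Let $\rho$ be regular, $\tau:=\tau(\rho)$ and $\ell:=a'(\rho)$. There is a real linear form $m$ with $\{\ell,m\}=0$ such that $q:=\ell m$ satisfies $\dd\phi_\tau(\rho)=\exp X_q=1+X_q$. This map is the identity on some Lagrangian subspace $\fl$.
\item[(c)] The index $\mu:=\mu(\rho)$ is even and independent of $\fl$. If the same chart is used at both ends of the orbit, then $M_\tau=\rmi^\mu e^{-\rmi q^\W}$. Consequently, for $f\in\cS$ and integers $k\ge0$,
\begin{equation}\label{eq-mono}
M_\tau^kf=\rmi^{k\mu}\big(f+\ell^\W g\big),\qquad g:=-\rmi\,m^\W\int_0^ke^{-\rmi sq^\W}f\,\dd s\in\cS .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By homogeneity it suffices to consider unit covectors $\rho$. In a chart, $\partial_t\phi_t\rho=\dd\phi_t\,X_a(\rho)$ and $\dd\phi_t=1+\cO(t)$ uniformly. Hence $\phi_t\rho-\rho=t(1+\cO(t))X_a(\rho)\ne0$ for small $t\neq0$, uniformly in $\rho$. It follows that $\tau$ is bounded below by a positive constant and lower semicontinuous. A finite lower semicontinuous function on a manifold has a dense set of continuity points, by Baire's theorem.

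(b) Take a small transversal to the flow in $Z_1$ through $\rho$. By continuity of $\tau$ at $\rho$, the function $\tau$ coincides on it near $\rho$ with the return time given by the implicit function theorem. So $\tau$ is smooth near $\rho$. Differentiating $\phi_{\tau(\rho')}\rho'=\rho'$ gives
\[
\dd\phi_\tau(\rho)w=w-\dd\tau(w)X_\ell\qquad\text{for }w\in T_\rho Z_1=\ker\ell .
\]
Extend $-\dd\tau$ to a linear form $m_0$. As $\tau$ is constant on orbits, $\{\ell,m_0\}=0$. The linear map $X_{\ell m_0}:w\mapsto m_0(w)X_\ell+\ell(w)X_{m_0}$ thus has square zero, and its exponential agrees with $\dd\phi_\tau(\rho)$ on $\ker\ell$. A linear symplectic map that is the identity on $\ker\ell$ equals $\exp X_{c\ell^2}$ for some $c\in\RR$. So we can take $m:=m_0+c\ell$. The field $X_q$ vanishes on $\ker\ell\cap\ker m$, which is coisotropic and hence contains a Lagrangian subspace.

(c) We use two standard facts \cite[Ch.~4]{fol}, \cite[Ch.~2]{ms}. Let $\Phi$ be a loop in the symplectic group, starting at $1$, with class $\nu\in\pi_1(\mathrm{Sp})=\ZZ$. Then the loop $\Phi\fl$ has Maslov index $2\nu$ for every Lagrangian $\fl$, and the lift of $\Phi$ to the metaplectic group starting at $1$ ends at $(-1)^\nu$.

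Since $\det B>0$, each factor $F$ of $M_\tau$ can be joined to $1$ through operators of the same form. These cover maps that preserve the vertical subspace, so they do not contribute to the Maslov index. We obtain a metaplectic path from $1$ to $M_\tau$, and we continue it by $e^{\rmi sq^\W}M_\tau$, $0\le s\le1$. The whole path covers a loop $\Phi$ that does not depend on $\fl$. Along the added piece $\fl$ is fixed, because $X_q=0$ on $\fl$. Hence $\mu=2\nu$ and $e^{\rmi q^\W}M_\tau=(-1)^\nu=\rmi^\mu$. Formula \eqref{eq-mono} follows from $q^\W=\ell^\W m^\W$.
\end{proof}

\subsection{Fixed points}

Let $\rho\in Z_0$. In a fixed chart, a \emph{limit polynomial at $\rho$} is a limit $P=\lim P_{\omega_k,\lambda_k}$ with $\omega_k\to\rho$ and $\lambda_k\to\infty$. It has the form $P=c+\ell+Q_\rho$ with $c$ constant and $\ell$ linear, and $P(w)=\lim\lambda_ka(\omega_k+\lambda_k^{-1/2}w)$ locally uniformly. The operator $P^\W$ is essentially self-adjoint on $\cS$. Translating $P$ conjugates $P^\W$ by a unitary operator that preserves $\cS$.

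\begin{lemma}\label{lem-fix}
\begin{enumerate}
\item[(a)] Each $E\in\cE(\rho)$ lies in $\spec P^\W$ for some limit polynomial $P$ at $\rho$.
\item[(b)] If $E\in\RR\setminus\cE(\rho)$ and $P$ is a limit polynomial at $\rho$, then $(P^\W-E)^{-1}$ exists and is continuous on $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider limit polynomials with $\omega_k\in\Gamma$. Then $c\in C_\rho$ and $\ell|_V=0$. If $\ell\ne0$, there is $w_0\in\ker a''(\rho)$ with $\ell(w_0)=1$, and $P(w+sw_0)=P(w)+s$ for all $s\in\RR$. This has two consequences. The spectrum of $P^\W$ is invariant under all translations, so it equals $\RR$. Moreover, $\Gamma$ contains points $\omega_k+\lambda_k^{-1/2}(sw_0+o(1))$, at which $\lambda_ka\to c+s$, so $C_\rho=\RR$.

(a) Let $E\in\spec Q_\rho^\W+c_0$ with $c_0\in C_\rho$. If $c_0=0$, take $\omega_k=\rho$. Otherwise choose $\omega_k\in\Gamma$ tending to $\rho$ with $a(\omega_k)/c_0>0$, and put
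\[
\lambda_k:=\min\big\{c_0/a(\omega_k),\ |a'(\omega_k)|^{-2}\big\}\to\infty .
\]
A subsequence of $P_{\omega_k,\lambda_k}$ converges. Its limit is either $c_0+Q_\rho$ or has $\ell\ne0$, and in both cases $E\in\spec P^\W$.

(b) Since $a'(\omega_k)=\cO(\lambda_k^{-1/2})$ and $(V_1a,\dots,V_ra)$ is a submersion at $\rho$, the point $\omega_k$ lies within $\cO(\lambda_k^{-1/2})$ of $\Gamma$. After passing to a subsequence and translating $P$, we may assume $\omega_k\in\Gamma$. As $\cE(\rho)\ne\RR$, we have $\ell=0$. Thus $P=c+Q$ with $Q:=Q_\rho$ and $E':=E-c\notin\spec Q^\W$.

All eigenvalues of $X_Q$ are purely imaginary. Indeed, otherwise $\|\exp tX_Q\|$ grows exponentially as $|t|\to\infty$. Let $f_0(y):=\pi^{-d/4}e^{-|y|^2/2}$, and let $e^{\pm s_j(t)}$ be the singular values of $\exp tX_Q$. The symplectic singular value decomposition gives
\[
|\langle f_0,e^{-\rmi tQ^\W}f_0\rangle|=\prod\nolimits_j\big(\cosh s_j(t)\big)^{-1/2},
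\]
which decays exponentially. The spectral measure of $f_0$ then has a non-zero real-analytic density, so $\spec Q^\W=\RR$, a contradiction.

Hence $\exp tX_Q$ grows at most polynomially. Conjugation by $e^{-\rmi tQ^\W}$ acts on the linear forms in $(y,D_y)$ by this matrix, so each Schwartz seminorm of $e^{-\rmi tQ^\W}f$ is bounded by a power of $1+|t|$ times a seminorm of $f$. Take a smooth function on $\RR$ equal to $(s-E')^{-1}$ outside a small neighbourhood of $E'$. Its Fourier transform is bounded and rapidly decreasing. So $(Q^\W-E')^{-1}=\int b(t)e^{-\rmi tQ^\W}\dd t$ with $b$ bounded and rapidly decreasing, and the claim follows.
\end{proof}

\subsection{Quasimodes}\label{sec-quasi}

We show that $\cE(\rho)\subset\spece A$ for every $\rho\in Z$. We use Weyl's criterion in the following form: if $u_k\to0$ weakly, $\|u_k\|\to c>0$ and $\limsup\|(A-E)u_k\|\le\delta c$, then $\dist(E,\spece A)\le\delta$.

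Let $\rho\in Z_0$, and let $P=\lim P_{\omega_k,\lambda_k}$ be a limit polynomial at $\rho$. For $f\in\cS$, the packets $u_k:=J_{\omega_k}f$ with $\lambda=\lambda_k$ tend weakly to $0$. By \eqref{eq-orth} and \eqref{eq-AJ},
\[
\|u_k\|\to\|f\|,\qquad\|(A-E)u_k\|\to\|(P^\W-E)f\|.
\]
Hence $\spec P^\W\subset\spece A$, and Lemma~\ref{lem-fix}(a) applies.

Now let $\rho\in Z_1$ be non-periodic or regular, and let $E\in\cE(\rho)$. With the Gaussian $f_0$ above, put
\[
\ell:=a'(\rho),\qquad\psi:=J_\rho f_0,\qquad c_\lambda(t):=\langle\psi,e^{-\rmi tA}\psi\rangle .
\]
The set $\mathcal T:=\{t:\phi_t\rho=\rho\}$ is $\{0\}$ or $\tau\ZZ$. In the first case only the term $k=0$ is present in the formulas below. Since $X_a(\rho)\ne0$, on bounded time intervals $\dist(\phi_t\rho,\rho)$ is at least a constant times $\dist(t,\mathcal T)$. By \eqref{eq-orth} and \eqref{eq-prop}, on such intervals
\begin{equation}\label{eq-dom}
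|c_\lambda(t)|\le C\big(1+\lambda^{1/2}\dist(t,\mathcal T)\big)^{-2}+C\lambda^{-1}.
\end{equation}
As $a(\rho)=0$, formula \eqref{eq-AJ} and Duhamel's formula give, for $g\in\cS$ and bounded $s$,
\[
e^{-\rmi s\lambda^{-1/2}A}J_\rho g=J_\rho e^{-\rmi s\ell^\W}g+\cO(\lambda^{-1/2}).
\]
Combining this with \eqref{eq-prop}, we get for $k\ge0$
\[
c_\lambda(k\tau+\lambda^{-1/2}s)\xrightarrow{\lambda\to\infty}\langle f_0,e^{-\rmi s\ell^\W}M_\tau^kf_0\rangle .
\]
Integrate the limit over $s\in\RR$. The term $\ell^\W g$ in \eqref{eq-mono} contributes the derivative of a Schwartz function of $s$ and drops out. The integral is therefore $\rmi^{k\mu}\gamma_0$, where $\gamma_0:=\int e^{-s^2|\ell|^2/4}\dd s>0$. Negative $k$ are covered by $c_\lambda(-t)=\overline{c_\lambda(t)}$. By \eqref{eq-dom} and dominated convergence,
\begin{equation}\label{eq-comb}
\lambda^{1/2}\int\varphi(t)c_\lambda(t)\,\dd t\longrightarrow\gamma_0\sum\nolimits_k\rmi^{k\mu}\varphi(k\tau),\qquad\varphi\in C_c^\infty(\RR).
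\end{equation}

For real $\chi\in C_c^\infty(\RR)$ put
\[
u_\chi:=\lambda^{1/4}\int\chi(t)e^{-\rmi t(A-E)}\psi\,\dd t,\qquad\text{so that}\qquad(A-E)u_\chi=-\rmi u_{\chi'} .
\]
In the periodic case $\rmi^\mu e^{\rmi E\tau}=1$, because $E\in\cE(\rho)$ and $\mu$ is even. Thus \eqref{eq-comb} yields
\[
\|u_\chi\|^2\longrightarrow
\begin{cases}
\gamma_0\int_\RR\chi(t)^2\,\dd t&\text{if $\rho$ is non-periodic},\\[2pt]
\gamma_0\int_0^\tau\big(\sum_k\chi(t+k\tau)\big)^2\dd t&\text{if $\rho$ is regular}.
\end{cases}
\]
By \eqref{eq-orth} and \eqref{eq-prop}, the bounded family $u_\chi$ tends weakly to $0$. In the first case choose $\chi$ with $\|\chi'\|/\|\chi\|$ arbitrarily small. In the second choose $\chi$ with $\sum_k\chi(\cdot+k\tau)=1$, so that $\|u_{\chi'}\|\to0$. In both cases $E\in\spece A$.

\subsection{Inverting $A-E$ on wave packets}

From now on fix a real $E$ outside the closure of $\bigcup_\rho\cE(\rho)$. Then $Z_1$ has no non-periodic points, so its regular points are dense. The progressions $\cE(\rho)$ stay at a fixed distance from $E$, and $\inf\tau>0$. Hence there are $T,\delta>0$ such that
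\begin{equation}\label{eq-gap}
\tau(\rho)\le T,\qquad\big|\rmi^{\mu(\rho)}e^{\rmi E\tau(\rho)}-1\big|\ge\delta\qquad\text{for all regular }\rho .
\end{equation}

\begin{lemma}\label{lem-inv}
Let $\lambda_k\to\infty$, let $\omega_k$ lie in a compact subset of $T^*U_j\setminus0$, and let $(f_k)$ be bounded in $\cS$. Write $J_k$ for $J_{\omega_k}$ with $\lambda=\lambda_k$. Along a subsequence,
\begin{equation}\label{eq-inv}
J_kf_k=(A-E)\Big(J_kg_k+\beta_k\int_0^{\tau_k}e^{-\rmi t(A-E)}J_kf_k\,\dd t\Big)+J_kr_k+\cO(\lambda_k^{-d-1})
\end{equation}
in $L^2(\Sigma)$, where $(g_k)$ is bounded in $\cS$, $|\beta_k|\le1/\delta$, $0\le\tau_k\le T$, and $r_k\to0$ in $\cS$.
\end{lemma}

\begin{proof}
Put $\alpha_k:=\lambda_ka(\omega_k)$ and $W_k:=\lambda_k^{1/2}|a'(\omega_k)|$. After passing to a subsequence, $\omega_k\to\omega$ and one of three cases occurs.

\emph{Case 1: $|\alpha_k|/(1+W_k)\to\infty$.} By \eqref{eq-AJ} we can take $g_k:=f_k/\alpha_k$ and $\beta_k:=0$.

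\emph{Case 2: $\alpha_k$ and $W_k$ are bounded.} Then $\omega\in Z_0$, and a subsequence of $P_{\omega_k,\lambda_k}$ converges to a limit polynomial $P$ at $\omega$. By Lemma~\ref{lem-fix}(b) and \eqref{eq-AJ} we can take $g_k:=(P^\W-E)^{-1}f_k$ and $\beta_k:=0$.

\emph{Case 3: $W_k\to\infty$ and $\alpha_k=\cO(W_k)$.} Let $e_k$ be the unit vector along the gradient of $a$ at $\omega_k$. For bounded $s$,
\[
\lambda_ka(\omega_k+s\lambda_k^{-1/2}e_k)=\alpha_k+sW_k+\cO(1).
\]
So $a$ has a zero within $\cO(\lambda_k^{-1/2})$ of $\omega_k$. At such distances $\lambda_k^{1/2}|a'|=W_k+\cO(1)$, so this zero belongs to $Z_1$. By density there is a regular point $\rho_k$ within $\cO(\lambda_k^{-1/2})$ of $\omega_k$. By \eqref{eq-shift}, moving the centre between $\omega_k$ and $\rho_k$ preserves bounded sequences and null sequences of profiles. We may therefore assume that $\omega_k=\rho_k$.

Let $\tau_k,\mu_k,\ell_k,m_k,q_k$ be the data of Lemma~\ref{lem-per} at $\rho_k$. As $\tau_k\le T$, the matrices $X_{q_k}=\dd\phi_{\tau_k}(\rho_k)-1$ are bounded. Hence the forms $q_k=\ell_km_k$ and $|\ell_k|m_k$ are bounded, even if $\ell_k\to0$. By \eqref{eq-mono},
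\[
M_{\tau_k}f_k=\rmi^{\mu_k}\big(f_k+|\ell_k|^{-1}\ell_k^\W h_k\big)\qquad\text{with $(h_k)$ bounded in $\cS$}.
\]
Since $a(\rho_k)=0$ and $W_k=\lambda_k^{1/2}|\ell_k|$, formula \eqref{eq-AJ} gives
\[
(A-E)J_k(h_k/W_k)\equiv J_k\big(|\ell_k|^{-1}\ell_k^\W h_k+\cO_\cS(W_k^{-1})\big).
\]
Put $\sigma_k:=\rmi^{\mu_k}e^{\rmi E\tau_k}$. The last two formulas and \eqref{eq-prop} yield
\[
e^{-\rmi\tau_k(A-E)}J_kf_k\equiv\sigma_kJ_kf_k+\sigma_k(A-E)J_k(h_k/W_k)+J_k\cO_\cS\big(W_k^{-1}+\lambda_k^{-1/2}\big).
\]
The left-hand side also equals
\[
J_kf_k-\rmi(A-E)\int_0^{\tau_k}e^{-\rmi t(A-E)}J_kf_k\,\dd t .
\]
By \eqref{eq-gap} we have $|\sigma_k-1|\ge\delta$, and solving for $J_kf_k$ gives \eqref{eq-inv}.
\end{proof}

\subsection{Conclusion}

It remains to sum over phase space. In the $j$th chart, for $x,\zeta\in\RR^d$ with Euclidean norm $|\zeta|\ge1$, write $J_{x,\zeta}$ for $J_\omega$ with $\omega=(x,\zeta/|\zeta|)$ and $\lambda=|\zeta|$. The defining formula makes sense for all $x\in\RR^d$. For $R\ge1$ and $u\in L^2(\Sigma)$, Plancherel's theorem in $x$ gives
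\begin{equation}\label{eq-planch}
\begin{gathered}
\int_{\RR^d}\int_{|\zeta|\ge R}|\langle J_{x,\zeta}f,u\rangle|^2\,\dd\zeta\,\dd x=(2\pi)^d\int b_{f,R}(\eta)\,|\widehat{\chi_ju}(\eta)|^2\,\dd\eta,\\
b_{f,R}(\eta):=\int_{|\zeta|\ge R}|\zeta|^{-d/2}\,\big|\widehat f\big(|\zeta|^{-1/2}(\eta-\zeta)\big)\big|^2\,\dd\zeta .
\end{gathered}
\end{equation}
Split the last integral into the region $|\eta|/2\le|\zeta|\le2|\eta|$ and its complement, where $|\eta-\zeta|\ge|\zeta|/2$. This shows that
\[
b_{f,R}(\eta)\le C\sup\nolimits_{\eta'}(1+|\eta'|)^{d+1}|\widehat f(\eta')|^2,\qquad
b_{f,R}(\eta)\to\|f\|^2\ \text{ as }|\eta|\to\infty .
\]

Let $(\mathsf h_\alpha)$ be the Hermite basis. For a fixed large $p$ define
\[
\|f\|_*^2:=\sum_\alpha(1+|\alpha|)^{p}|\langle\mathsf h_\alpha,f\rangle|^2,\qquad
[u](x,\zeta)^2:=\sum_\alpha(1+|\alpha|)^{-p}|\langle J_{x,\zeta}\mathsf h_\alpha,u\rangle|^2 .
\]
The norm $\|\cdot\|_*$ is continuous on $\cS$, and the Schwartz seminorms of $\mathsf h_\alpha$ grow polynomially in $\alpha$. By the Cauchy--Schwarz inequality and \eqref{eq-planch},
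\begin{equation}\label{eq-bessel}
|\langle J_{x,\zeta}f,u\rangle|\le\|f\|_*\,[u](x,\zeta),\qquad
\int_{\RR^d}\int_{|\zeta|\ge1}[u]^2\,\dd\zeta\,\dd x\le C\|u\|^2 .
\end{equation}

Choose compact sets $\Sigma_j\subset U_j$ and real smooth functions $\theta_j$, supported in the interior of $\Sigma_j$, with $\sum\theta_j^2=1$. For $x\in\Sigma_j$, the function $\theta_jJ_{x,\zeta}f_0$ is a packet whose profile $\theta_j(x+|\zeta|^{-1/2}y)f_0(y)$ stays in a bounded subset of $\cS$. We claim that for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq-key}
|\langle\theta_jJ_{x,\zeta}f_0,u\rangle|\le\eps[u]+C_\eps\Big([v]+\int_0^T[e^{\rmi tA}v]\,\dd t\Big)+|\zeta|^{-d}\|u\|
\end{equation}
for all $x\in\Sigma_j$, $|\zeta|\ge C_\eps$ and $u\in\dom A$, where $v:=(A-E)u$ and the brackets are evaluated at $(x,\zeta)$. If not, there are $x_k,\zeta_k,u_k$ violating \eqref{eq-key} with $C_\eps=k$. Apply Lemma~\ref{lem-inv} to the corresponding packets, take the scalar product of \eqref{eq-inv} with $u_k$, and use the first inequality in \eqref{eq-bessel}. This gives \eqref{eq-key} for all large $k$ in a subsequence, a contradiction.

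Suppose now that $E\in\spece A$. Take $u_k\in\dom A$ with $\|u_k\|=1$, $u_k\to0$ weakly and $(A-E)u_k\to0$. For fixed $R\ge C_\eps$ put
\[
I_k:=\sum_j\int_{\Sigma_j}\int_{|\zeta|\ge R}|\langle\theta_jJ_{x,\zeta}f_0,u_k\rangle|^2\,\dd\zeta\,\dd x .
\]
By \eqref{eq-key} and \eqref{eq-bessel},
\[
\limsup I_k\le C(\eps^2+R^{-d}),
\]
with $C$ independent of $\eps$ and $R$.

On the other hand, the norms $\|\theta_jJ_{x,\zeta}f_0\|$ are square integrable over $x\notin\Sigma_j$, $|\zeta|\ge R$, because of the Gaussian decay. By dominated convergence, replacing $\Sigma_j$ by $\RR^d$ changes $I_k$ by $o(1)$. We then apply \eqref{eq-planch} to $\theta_ju_k$. The Fourier transforms of these functions tend to $0$ in $L^2_{\mathrm{loc}}$, and $b_{f_0,R}\to1$ at infinity. Hence $I_k\to(2\pi)^d$. For small $\eps$ and large $R$ this is a contradiction.

Thus $E\notin\spece A$. Together with Subsection~\ref{sec-quasi}, Proposition~\ref{prop-red} and the closedness of the essential spectrum, this proves Theorem~\ref{thm1}. \qed

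\section{Proof of Theorem~\protect\ref{thm2}}\label{sec3}

Let $n=3$, and let $v:=\xi^\perp$ be the rotation of $\xi$ by $\pi/2$. Then
\[
a(x,\xi)=-\langle S_xv,v\rangle/|v| .
\]
So $Z$ projects onto $\{K\le0\}$, and $a$ takes both signs over $x$ exactly when $x\in\cN$. We compute the sets $\cE(\rho)$ fibre by fibre.

At $\rho\in Z_0$ we take the fields $V_j$ constant in a chart. If $Q_\rho\le0$, then $Q_\rho$ is negative definite on $V$. Every point near $\rho$ is then $\rho'+w$ with $\rho'\in\Gamma$, $w\in V$ and $a(\rho'+w)\le a(\rho')$. Consequently, for every $\rho\in Z_0$,
\begin{equation}\label{eq-sign}
\rho\in\overline{\{a>0\}}\quad\Longleftrightarrow\quad Q_\rho\text{ takes a positive value or }[0,\infty)\subset C_\rho,
\end{equation}
and the same holds with the signs reversed.

\subsection{Flat points}

Let $S_x=0$. We claim that the union of the sets $\cE(\rho)$ over the fibre at $x$ is the smallest closed cone containing the values of $a$ over some neighbourhood of $x$.

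Suppose first that $\nabla S(x)\ne0$. Then $a$ takes both signs over every neighbourhood of $x$. By the Codazzi equations, $\mathsf C(u_1,u_2,u_3):=\langle(\nabla_{u_1}S)u_2,u_3\rangle$ is a non-zero symmetric form. The fibre is invariant under the flow, and on it $\dot\xi=\mathsf C(\cdot,v,v)/|v|$. Since $\dot v\perp\dot\xi$, the quantity $\mathsf C(v,v,v)$ is conserved. Take an orbit on which it is non-zero. Then $\langle\dot\xi,v\rangle\ne0$, so the polar angle of $\xi$ is strictly monotone. A periodic orbit would reach the opposite direction, where $\mathsf C(v,v,v)$ has the opposite sign. So the orbit is non-periodic, and the union is $\RR$.

If $\nabla S(x)=0$, the whole fibre lies in $Z_0$, and each $Q_\rho$ depends only on the base variables. Thus $Q_\rho^\W$ is a multiplication operator whose spectrum is the range of $Q_\rho$. The claim follows from \eqref{eq-sign} and the compactness of the unit circle.

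For $x\in\overline\cN$ the cone is $\RR$. For $x\notin\overline\cN$ the map $S$ is semidefinite near $x$, the values of $a$ generate the same cone as those of $-H$, and we obtain (iii).

\subsection{Parabolic points}

Let $K(x)=0$ and $H(x)>0$. The case $H(x)<0$ follows by replacing $a$ with $-a$. Near $x$ the principal curvatures $\kappa$ and $k=K/\kappa$ are smooth, with $\kappa(x)=H(x)$. Extend $e$ as the unit principal direction field of $k$. Then
\begin{equation}\label{eq-parab}
a=-\big(\kappa\langle\xi,e\rangle^2+k\langle\xi,e^\perp\rangle^2\big)/|\xi| .
\end{equation}
The points $\rho=(x,\xi)\in Z$ over $x$ are those with $\xi\perp e$. By homogeneity take $|\xi|=1$. The Hamiltonian field at $\rho$ is
\begin{equation}\label{eq-vert}
\dot x=0,\qquad\dot\xi=\dd K(x)/H(x).
\end{equation}
If $\dd K(x)\ne0$ and $\dd K(e)=0$, the field is radial and non-zero. The orbit is then a ray, and $\cE(\rho)=\RR$.

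Let $\dd K(x)=0$, so that $\rho\in Z_0$. Use coordinates that are orthonormal at $x$, with $e(x)=\partial_1$. By \eqref{eq-parab},
\[
-Q_\rho=H(\eta_1+b_1y_1+b_2y_2)^2+K''(y,y)/(2H)
\]
for some $b_1,b_2\in\RR$, where $H$ and $K''$ are taken at $x$. Conjugation by $e^{\rmi(b_1y_1^2/2+b_2y_1y_2)}$ removes $b_1$ and $b_2$. Hence $-Q_\rho^\W$ is unitarily equivalent to the direct integral over $y_2\in\RR$ of the operators
\[
-H\partial_{y_1}^2+\frac{K_{11}y_1^2+2K_{12}y_1y_2+K_{22}y_2^2}{2H}.
\]
These are one-dimensional oscillators, free operators or Stark operators, and we read off the spectrum.
\begin{itemize}
\item If $K_{11}>0$, it consists of the numbers $(2j+1)\beta+y_2^2\det K''/(2HK_{11})$ with $j=0,1,2,\dots$ and $y_2\in\RR$, where $\beta=\sqrt{K_{11}/2}$.
\item If $K_{11}=K_{12}=0$ and $K_{22}\ge0$, it is $[0,\infty)$.
\item In all remaining cases it is $\RR$.
\end{itemize}
In particular, $\spec Q_\rho^\W$ is unbounded below, and it equals $\RR$ unless $K''\ge0$.

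Suppose that $x\in\overline\cN$. If $K''\ge0$, then $Q_\rho\le0$, while $\rho\in\overline{\{a>0\}}$ by \eqref{eq-parab}. By \eqref{eq-sign} we get $[0,\infty)\subset C_\rho$. So $\cE(\rho)=\RR$ whether or not $K''\ge0$.

Suppose that $x\notin\overline\cN$. Then $K\ge0$ near $x$, so automatically $\dd K(x)=0$, $K''\ge0$ and $C_\rho\subset(-\infty,0]$. It follows that $\cE(\rho)=(-\infty,-\beta]$, except when $\beta>0$, $\det K''=0$ and $C_\rho=\{0\}$. In that case $\cE(\rho)=\{-\beta,-3\beta,\dots\}$. If $\beta>0$ and $\det K''=0$, then $\dim\Gamma=2$. The zeros of $a$ near $\rho$ are maxima and hence lie in $\Gamma$. They are the covectors orthogonal to $e$ over $\{K=0\}$. Thus $a$ vanishes on $\Gamma$ near $\rho$ if and only if $\{K=0\}$ is a smooth curve near $x$. The latter condition also implies $\det K''=0$, and we obtain (ii).

\subsection{Asymptotic lines}\label{sec-asym}

We have shown that $\spece L=\RR$ if $\partial\cN$ contains a point that is not a fold point. Assume now that it contains none.

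Over $\cN$, on $Z$, the velocity $\dot x=\partial_\xi a$ is parallel to the asymptotic direction $v$. Its length is
\[
|\dot x|=2|Sv|/|v|=2\sqrt{-K},
\]
because $S^2=HS-K$ and $\langle Sv,v\rangle=0$. Over $\partial\cN$ the field \eqref{eq-vert} is not radial. So the part of $Z$ over $\overline\cN$, taken modulo positive dilations, is a closed surface $\cY$ on which the flow has no fixed points. It is orientable, being a regular level surface in the unit cotangent bundle. By \eqref{eq-parab}, the quotient of $\cY$ by $\xi\mapsto-\xi$ is the double of $\overline\cN$. The orbits project onto the asymptotic lines, and the cusps occur exactly where $\dot x=0$.

The involution $\xi\mapsto-\xi$ reverses time and has no fixed points on $\cY$, so no orbit joins a point of $\cY$ to its opposite. Hence an asymptotic line $\gamma$ is closed if and only if the corresponding orbit in $\cY$ is periodic, and the period is then $\tau_\gamma$. A non-closed line gives a non-periodic orbit in $Z$, and $\spece L=\RR$.

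Suppose that all asymptotic lines are closed. The return map on a small transversal to an orbit in $\cY$ is increasing and has a fixed point. It is the identity near that point, since otherwise some forward or backward sequence of iterates would be strictly monotone and would belong to a non-closed orbit. Lift the transversal to a curve $\rho(s)$ in $Z$. Then
\[
\phi_{\tau(s)}\rho(s)=c(s)\rho(s)
\]
with smooth $\tau(s)$ and $c(s)>0$. The form $\xi\cdot\dd x$ is invariant under the flow and vanishes on $X_a$ along $Z$. It does not vanish on $\rho'(s)$, because $X_a$ is not radial. Pulling it back by both sides gives $c(s)=1$. So all points of $Z$ over $\overline\cN$ are regular, with $\tau=\tau_\gamma$.

To compute $\mu$, let $\fl$ be spanned by $X_a$ and the radial vector $\xi\cdot\partial_\xi$. Both fields are invariant under the flow. Trivialize $T(T^*\Sigma)$ along the orbit by the Levi-Civita connection and the frame $(\xi/|\xi|,v/|v|)$. Since $\langle\dot x,\xi\rangle=0$, the subspace $\dd\phi_t(\fl)$ is the direct sum of the constant vertical line in the first symplectic plane and the line spanned by $(w_1,w_2)$ in the second, where
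\[
w_1:=\langle\dot x,v\rangle/|v|,\qquad w_2:=\langle\nabla_t\xi,v\rangle/|v| .
\]
Up to an overall sign, $\mu$ is therefore the number of zeros of $w_1$, each counted with the sign of $\dot w_1/w_2$. These zeros are the cusps. Write $a=|\xi|\,b(x,\theta)$, where $\theta$ is the polar angle of $\xi$, so that $w_1=\partial_\theta b$. At a cusp $\dot x=0$ and $\dot\theta=w_2/|\xi|$, and \eqref{eq-parab} gives
\[
\dot w_1/w_2=\partial_\theta^2b/|\xi|=-2H/|\xi| .
\]
Thus $\mu=\pm\mu_\gamma$. As $\mu$ is even, the sign does not affect $\ZZ+\mu/4$, and we obtain (i). All fibres of $Z$ have now been examined, and Theorem~\ref{thm2} follows from Theorem~\ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{bbhp} J.~Behrndt, B.~Benhellal, M.~Holzmann, K.~Pankrashkin: \emph{Essential spectrum of singularly perturbed Dirac operators on bounded domains.} Preprint arXiv:2611.17994.

\bibitem{bk} J.~Behrndt, D.~Krej\v{c}i\v{r}\'ik: \emph{An indefinite Laplacian on a rectangle.} J. Anal. Math. 134 (2018) 501--522.

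\bibitem{bbdr} A.-S.~Bonnet-Ben Dhia, M.~Dauge, K.~Ramdani: \emph{Analyse spectrale et singularit\'es d'un probl\`eme de transmission non coercif.} C. R. Acad. Sci. Paris S\'er. I 328 (1999) 717--720.

\bibitem{cpp} C.~Cacciapuoti, K.~Pankrashkin, A.~Posilicano: \emph{Self-adjoint indefinite Laplacians.} J. Anal. Math. 139 (2019) 155--177.

\bibitem{cdv} Y.~Colin de Verdi\`ere: \emph{On the spectral theory of sign-changing Laplace operators.} Preprint arXiv:2502.03838.

\bibitem{cr} M.~Combescure, D.~Robert: \emph{Coherent states and applications in mathematical physics.} Springer, 2012.

\bibitem{dksu} D.~Dos Santos Ferreira, C.~E.~Kenig, M.~Salo, G.~Uhlmann: \emph{Limiting Carleman weights and anisotropic inverse problems.} Invent. Math. 178 (2009) 119--171.

\bibitem{dg} J.~J.~Duistermaat, V.~W.~Guillemin: \emph{The spectrum of positive elliptic operators and periodic bicharacteristics.} Invent. Math. 29 (1975) 39--79.

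\bibitem{fol} G.~B.~Folland: \emph{Harmonic analysis in phase space.} Princeton University Press, 1989.

\bibitem{hm} B.~Helffer, A.~Mohamed: \emph{Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique.} Ann. Inst. Fourier 38 (1988) 95--112.

\bibitem{helton} J.~W.~Helton: \emph{An operator algebra approach to partial differential equations. Propagation of singularities and spectral theory.} Indiana Univ. Math. J. 26 (1977) 997--1018.

\bibitem{lu} J.~M.~Lee, G.~Uhlmann: \emph{Determining anisotropic real-analytic conductivities by boundary measurements.} Comm. Pure Appl. Math. 42 (1989) 1097--1112.

\bibitem{ms} D.~McDuff, D.~Salamon: \emph{Introduction to symplectic topology.} 3rd ed., Oxford University Press, 2017.

\bibitem{melin} A.~Melin: \emph{Lower bounds for pseudo-differential operators.} Ark. Mat. 9 (1971) 117--140.

\bibitem{pank} K.~Pankrashkin: \emph{A self-adjoint indefinite Laplacian with a large essential spectrum.} Preprint arXiv:2611.36111.

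\bibitem{pu} T.~Paul, A.~Uribe: \emph{On the pointwise behavior of semi-classical measures.} Comm. Math. Phys. 175 (1996) 229--258.

\end{thebibliography}

\end{document}
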